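\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{restateMain}{Theorem~\ref{Thm:Main}}
\newtheorem*{restateTrunk}{Theorem~\ref{Thm:Trunk}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bdy}{\partial}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\trunk}{\operatorname{trunk}}

\title{On untangling diagrams of small tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a diagram of the unknot of tree-width $k$ can be untangled by Reidemeister moves through diagrams of tree-width at most $8k+O(1)$. The same bound holds for pulling apart a split link. We also show that an unknot of trunk $k$ can be untangled through knots of trunk at most $k+2$. So, measured by either of these widths, there are no very hard unknots.
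\end{abstract}

\maketitle

\section{Introduction}

The \emph{tree-width} of a graph records how well the graph can be taken apart using small separators. For knot diagrams it is often a better guide to computational difficulty than the number of crossings. For instance, the Jones and HOMFLY-PT polynomials can be computed in polynomial time from diagrams of bounded tree-width~\cite{MM,Burton}. De Mesmay, Purcell, Schleimer and Sedgwick~\cite{dMPSS} found that tree-width also has topological content. They suspend the curves of a decomposition of a diagram to spheres, apply thin position, and deduce that some knots have no diagram of small tree-width.

An older theme is that an unknot may have to get worse before it gets better. Some diagrams of the unknot cannot be untangled without first adding crossings~\cite{Hard}, and for split links the number of crossings that must be added is unbounded~\cite{LdMS}. In the other direction, Dynnikov's monotonic simplification of arc presentations implies that a diagram of the unknot with $n$ crossings can be untangled through diagrams with $O(n^2)$ crossings~\cite{Dynnikov,HK}.

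Together these raise a question: can a diagram of the unknot of tree-width $k$ be untangled while keeping the tree-width bounded in terms of $k$ alone? Dynnikov's theorem bounds the intermediate tree-width only by $O(n)$, however small $k$ is. Diagrams of tree-width two are treated by Bodlaender, Burton, Fomin and Grigoriev~\cite{BBFG}. We know of no earlier bound for general $k$. We have not seen the question in print in exactly this form; it is a tree-width version of the questions of Schultens discussed below.

The answer is yes, with a linear bound. Conventions are fixed in Section~\ref{Sec:Background}.

\begin{restateMain}
There is a constant $c_0$ with the following property. Suppose that $D$ is a connected diagram of tree-width at most $k$, representing either the unknot or a split link. Then there is a sequence of Reidemeister moves, through diagrams of tree-width at most $8k+c_0$, taking $D$ to
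\begin{enumerate}
\item a diagram with no crossings, in the first case, or
\item a disconnected diagram, in the second.
\end{enumerate}
\end{restateMain}

Our starting point is the idea of~\cite{dMPSS}. In Lemma~\ref{Lem:Start} we turn a decomposition of $D$ into a sweepout of $S^3$ by spheres, modeled on a tree, with every sphere meeting the knot in few points. We cannot simply quote thin position~\cite{HS} at this point, since that produces new surfaces but no Reidemeister moves. Instead we study the foliation that the sweepout induces on a spanning disk. The obstacles to retracting the disk are its interior maxima and minima, which may have parts of the knot trapped beneath them. In Lemma~\ref{Lem:Centers} we remove these one at a time, by \emph{unzipping} the sweepout so that the trapped part gets a branch of its own. No sphere gains any points of the knot. In Lemma~\ref{Lem:Moves} we follow this process with diagrams, at an additive cost.

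\begin{corollary}
A diagram of the unknot with $n$ crossings can be untangled through diagrams of tree-width $O(\sqrt{n})$.
\end{corollary}

\begin{proof}
A planar graph with $n$ vertices has tree-width $O(\sqrt n)$, by the separator theorem~\cite{LT}. Now apply Theorem~\ref{Thm:Main}.
\end{proof}

\subsection{Relations with thin position}

Schultens~\cite{Schultens09} asked whether every position of a knot can be brought to a thin one by steadily decreasing Gabai's width~\cite{Gabai}. Zupan~\cite{Zupan} showed that this fails already for the unknot. It remains to ask how far uphill one must go. One can pull all maxima above all minima and use Otal's theorem on bridge positions of the unknot~\cite{Otal}. This may increase the width quadratically. It gives no bound at all in terms of the \emph{trunk}~\cite{Ozawa}, the largest number of points in a horizontal plane. Our method gives the following.

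\begin{restateTrunk}
Suppose that $K\subset\RR^3$ is an unknot in Morse position with trunk at most $k$. Then $K$ is isotopic to a round circle through knots of trunk at most $k+2$.
\end{restateTrunk}

\noindent
Along the same isotopy Gabai's width grows by at most a constant factor; see Remark~\ref{Rem:Width}.

Neither theorem bounds the number of crossings or the number of moves. We do not know whether the factor $8$, or the summand $2$, is needed. Nor do we treat isotopies between two positions of a nontrivial knot.

\subsection*{Earlier ideas used here}
Besides~\cite{dMPSS}, we draw on the following. Simplifying a knot along the foliation of a surface goes back at least to Gabai~\cite{Gabai}. Removing an innermost cap is the method of Alexander~\cite{Alexander}, used for bridge number by Schultens~\cite{Schultens03}. Placing the two sides of a disk next to each other, without changing heights, appears in the work of Wu~\cite{Wu} and of Scharlemann and Schultens~\cite{SS}. The main new point is that such re-embeddings can be reached by isotopies of controlled width.

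\section{Background}
\label{Sec:Background}

\subsection{Graph theory}

A \emph{tree-decomposition} of a graph $G$ assigns a set of vertices, called a \emph{bag}, to each node of a finite tree. Each edge must have both ends in some bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The \emph{tree-width} $\tw(G)$ is the least $k$ for which there is a tree-decomposition with all bags of size at most $k+1$.

Now give the edges of $G$ non-negative weights. A \emph{carving} is a tree, with all valences one or three, whose leaves are the vertices of $G$. Each edge of this tree divides the vertices into two sets, and its \emph{load} is the total weight of the edges of $G$ running between them. The \emph{width} of the carving is its largest load. It is a \emph{bond} carving if the two sets always induce connected subgraphs.

\begin{theorem}
\label{Thm:Carving}
Suppose that $G$ is a simple graph.
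\begin{enumerate}
\item \cite[Theorem~1]{Bienstock} If all valences are at most $d$ and all weights are one, then $G$ has a carving of width at most $d(\tw(G)+1)$.
\item \cite[(5.1)]{ST} If $G$ is two-connected and has a carving of width at most $w$, then it has a bond carving of width at most $w$. \qed
\end{enumerate}
\end{theorem}

If $G$ lies in $S^2$ then the cuts of a bond carving are cycles in the dual graph. They are realized by disjoint Jordan curves, each crossing each edge at most once; see~\cite[Section~2.1]{dMPSS}.

\subsection{Knots}

We work smoothly. Diagrams, and Reidemeister moves, live on $S^2$. As in~\cite{dMPSS}, the tree-width of a diagram is that of its underlying graph, subdivided so as to be simple. Subdividing a graph of tree-width at most $w$, with $w\geq2$, leaves its tree-width at most $w$.

We write $h$ for height in $\RR^3$. An arc is \emph{monotone} if it is transverse to the levels of $h$. A link is in \emph{Morse position} if $h$ restricts to a Morse function on it, with distinct critical values. The \emph{trunk} of a link $K\subset\RR^3$ is the largest number of points in which it meets a horizontal plane. This depends on the position of $K$, and not only on its isotopy class.

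\subsection{Solid trees}

\begin{definition}
A \emph{solid tree} is a smooth three-ball $U\subset\RR^3$ with the following properties.
\begin{itemize}
\item The height is a Morse function on $\Sigma=\bdy U$, with distinct critical values.
\item Every horizontal plane transverse to $\Sigma$ meets $U$ in a disjoint union of disks.
\end{itemize}
The components of the level sets of $h$ in $U$ are \emph{fibers}, and those in $\Sigma$ are \emph{ties}.
\end{definition}

A regular fiber is a disk. A singular fiber is either a point or a pair of disks meeting at a saddle. Collapsing each fiber to a point gives a finite tree $\calT$. Every Morse function on $S^2$ with distinct critical values comes from a solid tree: embed its tree of ties in $\RR^3$, preserving heights, and thicken.

Let $X=U\cup_\Sigma U^*$ be the double of $U$. This is a three-sphere, and $h$ extends to a Morse function on $X$ with the same critical points. The fibers of $X$ are the doubles of those of $U$. So the regular ones are two-spheres; they suspend the ties.

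Links and isotopies in $X$ always avoid the critical points. An isotopy is \emph{fiberwise} if every point stays in its own fiber. A fiberwise isotopy of a link extends to one of $X$. The \emph{weight} of a link $K\subset X$ is the largest number of points in which it meets a fiber. The weight of a diagram on $\Sigma$ is the largest number of points in which it meets a tie, with crossings counted twice.

A \emph{core} is a copy $Y\subset U$ of $\calT$ that meets each regular fiber in one interior point, and each singular fiber in its critical point. Let $Y^*\subset U^*$ be its mirror image, and let $\Sigma^\circ$ be $\Sigma$ minus the critical points. Then
\[
X-(Y\cup Y^*)\cong\Sigma^\circ\times(-1,1),
\]
with fibers lying over ties, and with $U$ corresponding to the interval $(-1,0]$. Thus a generic link in $X$ has a diagram on $\Sigma$, of the same weight.

We call a link \emph{flat} if it lies in the interior of $U$, in a thin collar of $\Sigma^\circ$. We always choose the product structure to follow the horizontal normals in this collar. So the diagram of a flat link does not depend on the core.

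Weight and tree-width control each other, as the next two lemmas show.

\begin{lemma}
\label{Lem:Bags}
Suppose that $D\subset\Sigma$ is a diagram of weight at most $w$, with $w\geq2$, and that no tie contains two crossings. Then $\tw(D)\leq w$.
\end{lemma}

\begin{proof}
Components without crossings have tree-width two, so we ignore them. Orient the link, and let $\pi\colon\Sigma\to\calT$ be the quotient map. For $x\in\calT$ let $B_x$ be the set of tails of the closed edges of $D$ that meet the tie $\pi^{-1}(x)$. An ordinary point of $D$ on this tie contributes one vertex. A crossing, which counts twice, contributes at most three. So $|B_x|\leq w+1$.

Both ends of an edge with head $v$ lie in $B_{\pi(v)}$. The set of $x$ with $v\in B_x$ is the image of the two edges leaving $v$, so it is connected. Subdividing $\calT$ wherever the bags change gives the required tree-decomposition.
\end{proof}

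\begin{lemma}
\label{Lem:Start}
Suppose that $D$ is a connected diagram of tree-width at most $k$. Then there is a solid tree $U$ and a flat link in $U$, of weight at most $8k+8$, whose diagram is $D$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Thm:Carving}(1) the graph of $D$ has a carving of width at most $4k+4$. Add edges of weight zero to make it a two-connected plane graph; this changes no load. Theorem~\ref{Thm:Carving}(2) now gives disjoint Jordan curves, each meeting $D$ at most $4k+4$ times. They cut $S^2$ into disks, each containing one vertex, and pairs of pants. In a pair of pants, $D$ consists of disjoint arcs, each joining two different boundary circles.

Foliate each disk by concentric circles about a point just off of $D$. These meet $D$ at most four times. Root the carving at a leaf. In a pair of pants, let $\gamma_3$ be the boundary circle facing the root, and let $\gamma_1$ and $\gamma_2$ be the others. Foliate the pants with one saddle, lying off of $D$, where circles parallel to $\gamma_1$ and $\gamma_2$ merge into circles parallel to $\gamma_3$. We arrange that the arcs from $\gamma_1$ to $\gamma_2$ have one tangency each, and that the other arcs have none. This is the tubing construction of~\cite{dMPSS}. Each leaf meets $D$ in at most
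\[
|\gamma_1\cap D|+|\gamma_2\cap D|\leq 8k+8
\]
points. The leaves are the ties of a Morse function that decreases towards the root. Realize this function by a solid tree, and lift $D$ into the collar.
\end{proof}

\section{Unzipping}
\label{Sec:Unzip}

Throughout this section $U$ is a solid tree, with boundary $\Sigma$ and double $X$.

\begin{definition}
A \emph{curtain} is an annulus in $X$ which misses the critical points, is transverse to the fibers, and has each boundary circle in a regular fiber. A \emph{cap} is the union of a curtain and a \emph{lid}: a disk in a fiber, bounded by one of the two boundary circles. The other boundary circle is the \emph{base}.

A cap is \emph{standard} if it is the double of a disk $W\subset U$, with each circle of the curtain being the double of an arc.
\end{definition}

\begin{lemma}
\label{Lem:Standard}
Every cap can be made standard by a fiberwise isotopy of $X$.
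\end{lemma}

\begin{proof}
Call a circle in a fiber \emph{symmetric} if it is the double of an arc. It suffices to make every circle of the curtain symmetric, since the lid is then a double as well.

Consider the two end fibers, and the finitely many singular fibers that the curtain passes through. In each of these the circle lies in a sphere, away from any critical point. So a compactly supported isotopy makes it symmetric. We extend this to nearby fibers, and make the curtain symmetric there too.

Between two consecutive such fibers the region swept out is a product $S^2\times[a,b]$. Here the curtain is a path of oriented circles in $S^2$, with symmetric ends. By Smale's theorem~\cite{Smale} the space of oriented circles in $S^2$ is homotopy equivalent to $S^2$, so it is simply connected. The symmetric ones form a path-connected subspace. Thus the path can be deformed, fixing its ends, into this subspace. Isotopy extension now gives the result.
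\end{proof}

Suppose that $C$ is a standard cap, the double of $W$. Say the lid is at the top; the other case is its reflection. Remove a thin neighborhood of $W$ from $U$. Round the floor of the resulting slit into a saddle, highest at its middle. Round the face below the lid to have a single maximum, and tilt the face above the lid to have no critical point. The result is a solid tree $U'\subset U$, with boundary $\Sigma'$ and double $X'$. We say that $X'$ is obtained by \emph{unzipping} along $C$.

The disk $Z$ in $\Sigma'$ created by the cut is the \emph{scar}. Writing $n(\cdot)$ for a thin open neighborhood, we have an identification
\[
X-n(C)=X'-n(Z)
\]
which preserves heights. Along the curtain, each fiber of $X$ has been compressed along its circle, giving two fibers of $X'$. So a link or surface missing $C$ may be regarded as lying in $X'$. The weight of a link does not go up when we do this, and the level curves of a surface are unchanged.

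\begin{lemma}
\label{Lem:Flat}
Suppose that $K$ is a link missing the standard cap $C$. Then there is an isotopy in $X-n(C)$, fiberwise for both $X$ and $X'$, taking $K$ to a link that is flat for both $U$ and $U'$, with the same diagram.
\end{lemma}

\begin{proof}
We work in $X'$. Up to a fiberwise isotopy, the scar is a thin neighborhood of an arc $\zeta\subset\Sigma'$. This arc runs down one side of the slit, through the new saddle, and up the other side. It meets each tie at most once.

Perturb $K$ so that it has a diagram on $\Sigma'$. We may assume that the diagram meets $\zeta$ transversely, at ordinary points of monotone strands. Consider one such point. Since $K$ misses $n(Z)$, the strand passes either over or under $\Sigma'$ there; say over. No other point of $K$ lies above it. So we may push the strand up and across the core $Y^*$, by a fiberwise isotopy. It now goes around the tie the other way and misses $\zeta$.

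When the diagram misses $\zeta$, slide it along the ties until it misses $Z$. Then compress the interval $(-1,1)$ to bring $K$ into the collar. Since $\Sigma$ and $\Sigma'$ agree outside of disks that miss the diagram, we are done.
\end{proof}

Now suppose that $\Delta\subset X$ is either a disk with boundary $K$, or a sphere that \emph{splits} $K$: it misses $K$ and has components of $K$ on both sides. We keep $\Delta$ in general position. That is, $\Delta$ misses the critical points of $X$ and is transverse to the fibers along its boundary. Also, $h$ is Morse on $\Delta$ and on $K$, and all critical values on $X$, $\Delta$ and $K$ are distinct.

The level curves foliate $\Delta$. The interior singularities are \emph{centers} and \emph{saddles}. A critical point of $\bdy\Delta$ is a \emph{half-center} if its leaf is a point. Otherwise its leaf is tangent to the boundary from the inside, and it is a \emph{half-saddle}.

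\begin{lemma}
\label{Lem:Centers}
Suppose that $\Delta$ is a disk with a center, or a sphere with a saddle. Then there is a cap $C$, missing $K\cup\Delta$, with the following property. After making $C$ standard and unzipping along it, $K$ bounds a disk (respectively, is split by a sphere) in $X'$ with fewer centers than $\Delta$.
\end{lemma}

\begin{proof}
For a center $z$, let $E(z)$ be the largest open disk in $\Delta$ made up of $z$ and regular closed leaves around it. Its frontier is one of the following:
\begin{itemize}
\item a single loop through a saddle,
\item a single loop through a half-saddle, or
\item a figure-eight.
\end{itemize}
In the last case one loop of the figure-eight bounds a disk in $\Delta$ missing $E(z)$. This disk contains another center. If that one also gives a figure-eight, then we find a strictly smaller such disk inside. So we may choose $z$ for which the frontier is a single loop $\ell$.

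Let $E$ be the closure of $E(z)$, let $p$ be the singularity on $\ell$, and let $S$ be the fiber containing $\ell$. This fiber is regular. Reversing $h$ if needed, we assume that $z$ is a maximum.

The loop $\ell$ bounds two disks in $S$. If $p$ is a saddle then $\ell$ uses two adjacent prongs at $p$, and we let $B$ be the disk that does not contain the other two. If $p$ is a half-saddle then $B$ is either disk. Take a curve $\gamma\subset B$ parallel to $\ell$, so close that the annulus between them meets $K\cup\Delta$ only in $\ell$.

We now build the cap. Continue $\gamma$ a little way down, missing $K\cup\Delta$. Continue it upwards by parallel copies of the leaves of $E$, always on the same side. Near $z$ these copies lie either just inside or just outside of the small leaves. In the first case stop just below $z$, and in the second stop just above it. In both cases the last circle bounds a small disk in its fiber, missing $K\cup\Delta$; this is the lid. The resulting cap $C$ misses $K\cup\Delta$, and its part above $S$ is parallel to $E$.

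Make $C$ standard by Lemma~\ref{Lem:Standard}, carrying $K$ and $\Delta$ along, and unzip. This compresses $S$ along $\gamma$. So $\ell$ now bounds a disk $B'$, in a fiber of $X'$, whose interior misses $K\cup\Delta$. Set
\[
\Delta'=(\Delta-E)\cup B'.
\]
This is embedded and has the same boundary as $\Delta$. Since $C$ was parallel to $E$, the sphere $E\cup B'$ bounds a ball in $X'$ whose interior misses $K$. So if $\Delta$ splits $K$, then so does $\Delta'$.

Along $\ell-p$ the surface $\Delta-E$ falls away below the horizontal disk $B'$. Tilt $B'$ slightly so that it slopes down away from $p$, and round the corner. If $p$ was a saddle, this cancels $z$ with $p$. If $p$ was a half-saddle, then it is a maximum of $K$, and it becomes a half-center. In both cases $K$ stays fixed, $z$ disappears, and no new center appears.
\end{proof}

\begin{lemma}
\label{Lem:Retract}
Suppose that $\Delta$ is a disk with no centers. Then $K=\bdy\Delta$ is isotopic in $\Delta$ to an arbitrarily small curve with just two critical points. During the isotopy no fiber meets the knot in more points than it did at the start.
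\end{lemma}

\begin{proof}
A loop in a leaf would bound a disk containing a center, so there are none. Thus the singular leaves cut $\Delta$ into regions foliated by arcs, arranged in a tree. Call a region \emph{outermost} if it ends at a half-center. We induct on the number of singularities. If there are no saddles or half-saddles then $\Delta$ is a single region, and we shrink it. Otherwise there is a saddle or half-saddle $p$, all but one of whose adjacent regions are outermost.

Suppose that $p$ is a half-saddle. Its leaf consists of two arcs starting at $p$. Two of the three adjacent regions run along just one of these arcs, and at least one of those two is outermost. Push $K$ across it, leaf by leaf, and cancel its half-center with $p$. This only removes points from fibers.

Suppose that $p$ is a saddle. Choose coordinates on $\Delta$ near $p$ with $h=h(p)+x^2-y^2$. Reversing $h$ if needed, we assume that the quadrant $y<-|x|$ lies in an outermost region. Push $K$ across this region until its minimum is just below $p$. By sliding $K$ along the leaves, which is a fiberwise isotopy, arrange that near $p$ it is the line $y=-\epsilon$. Now move this line to $y=\epsilon$. The moving arc meets each fiber near $p$ at most twice, and at the start it met each of them twice. The saddle and the half-center have been replaced by one half-saddle.
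\end{proof}

We collect what we have proved.

\begin{proposition}
\label{Prop:Descent}
Suppose that $U_0$ is a solid tree with double $X_0$. Suppose that $K_0\subset X_0$ is in general position, and is either the unknot or a split link. Then there are solid trees $U_0\supset U_1\supset\dots\supset U_m$, with doubles $X_i$, and isotopies in $X_i$ from $K_i$ to $K_{i+1}$, with the following properties.
\begin{enumerate}
\item For $1\leq i\leq m$, the link $K_i$ is flat for both $U_{i-1}$ and $U_i$, with the same diagram.
\item At no time does the weight, or the number of points at any given height, exceed its value for $K_0$.
\item The link $K_{m+1}$ is flat for $U_m$. If $K_0$ is the unknot, then $K_{m+1}$ is a round circle whose diagram has no crossings. If $K_0$ is split, then the diagram of $K_{m+1}$ is disconnected.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a spanning disk or a splitting sphere $\Delta$. Apply Lemma~\ref{Lem:Centers} as often as possible. After each application use Lemma~\ref{Lem:Flat}, carrying the new surface along. All of these isotopies are fiberwise, so (1) and (2) hold so far.

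If $\Delta$ is a disk, then it now has no centers. Apply Lemma~\ref{Lem:Retract}. Finish by moving the small curve, fiberwise, to a round circle in the collar with embedded projection.

If $\Delta$ is a sphere, then it now has two centers and no saddles. Flatten it near the centers. It becomes the union of a cap and a horizontal disk $Q$ bounded by the base. Make this cap standard, unzip along it, and apply Lemma~\ref{Lem:Flat} once more. Just past the new saddle, on the side of $Q$, there is a fiber that misses the link and divides its components as $\Delta$ did. The corresponding tie disconnects the diagram.
\end{proof}

\section{Untangling}

It remains to follow an isotopy in $X$ by diagrams, or by knots in $\RR^3$. In both cases the only difficulty arises when a strand passes through a core.

A \emph{tilted tie} is a small perturbation of a regular tie, made up of two monotone arcs with common endpoints.

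\begin{lemma}
\label{Lem:Sweep}
There is a constant $c$ with the following property. Suppose that $\alpha\cup\alpha'$ is a tilted tie in the boundary of a solid tree. Then $\alpha$ is isotopic to $\alpha'$, fixing endpoints, through arcs that meet each tie at most $c$ times.
\end{lemma}

\begin{proof}
Let $A$ be one of the disks bounded by $\alpha\cup\alpha'$. Cut $A$ along ties into annuli with no critical point, and disks and pairs of pants with one critical point each. We sweep $\alpha$ across $A$, and describe how the unswept part shrinks.

A \emph{lollipop} is a thin monotone strip ending in a disk bounded by a tilted tie. First shrink $A$ to a thin neighborhood of $\alpha'$ with one lollipop attached. We withdraw a lollipop by the following recursion. Slide the tilted tie along its annulus, lengthening the strip. If we arrive at a disk, shrink across it. If we arrive at a pair of pants, push across the saddle, so that the strip forks and ends in two lollipops, one in each of the next two annuli. Withdraw these one after the other. Finally, pull back the strip.

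At every moment each annulus contains at most one strip and one tilted tie, apart from $\alpha'$ in the first. The opening move, and the moves inside of a disk or a pair of pants, can be copied from finitely many fixed models. So the number of intersections with any tie is bounded by a universal constant.
\end{proof}

\begin{lemma}
\label{Lem:Moves}
Suppose that two flat links are joined by an isotopy in $X$ through links of weight at most $w$. Then their diagrams are related by Reidemeister moves, through diagrams on $\Sigma$ of weight at most $w+c$.
\end{lemma}

\begin{proof}
Fix a core $Y$. Make a small fiberwise perturbation of the isotopy; this changes no weights. The link now meets $Y\cup Y^*$ at finitely many times, each time at one point of a monotone strand in a regular fiber. Between these times its diagram changes by Reidemeister moves and has weight at most $w$.

Suppose that a strand crosses $Y^*$. We may take the links just before and just after to agree outside of a short monotone arc. This arc lies above the rest of the link in $\Sigma^\circ\times(-1,1)$. It passes on one side of $Y^*$ before, and on the other side after. So its two projections $\alpha$ and $\alpha'$ form a tilted tie. Move $\alpha$ to $\alpha'$ by Lemma~\ref{Lem:Sweep}, keeping it above the rest of the diagram. This is a sequence of Reidemeister moves, and the weight stays at most $w+c$. A strand crossing $Y$ is treated in the same way, using an arc that passes underneath.
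\end{proof}

This gives the first theorem.

\begin{theorem}
\label{Thm:Main}
There is a constant $c_0$ with the following property. Suppose that $D$ is a connected diagram of tree-width at most $k$, representing either the unknot or a split link. Then there is a sequence of Reidemeister moves, through diagrams of tree-width at most $8k+c_0$, taking $D$ to
\begin{enumerate}
\item a diagram with no crossings, in the first case, or
\item a disconnected diagram, in the second.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{Lem:Start} gives a solid tree $U_0$ and a flat link $K_0$, with diagram $D$ and weight at most $8k+8$. Apply Proposition~\ref{Prop:Descent}. By part~(2) and Lemma~\ref{Lem:Moves}, the diagrams of $K_i$ and $K_{i+1}$ on $\bdy U_i$ are related by Reidemeister moves, through diagrams of weight at most $8k+8+c$. By part~(1) these sequences fit together, and by part~(3) the last diagram is as required.

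Each diagram in the sequence can be perturbed along the ties so that no tie contains two crossings. Lemma~\ref{Lem:Bags} now gives the theorem, with $c_0=8+c$.
\end{proof}

For the trunk, Lemma~\ref{Lem:Sweep} is too wasteful, because its strips may cross one horizontal plane many times. We avoid this by first combing the tree flat.

Suppose that $V$ is a solid tree, $F$ is a regular fiber, and $V_0$ is one of the two pieces into which $F$ cuts $V$. Suppose that $a$ is a monotone arc of a knot $K\subset\RR^3$, running just outside of $V$ in a thin horizontal slab about $F$. Its endpoints are allowed to lie on $\bdy V$. We say that $V_0$ is a \emph{pod} for $a$ if $K-a$ meets $\bdy V_0$ only in $F$. Giving $a$ one more turn around $V$, in either direction, changes no heights. We call this \emph{passing $a$ across the pod}.

\begin{lemma}
\label{Lem:Pass}
Suppose that $K'$ is obtained from $K$ by passing an arc across a pod. Then $K$ and $K'$ are isotopic through knots of trunk at most $\trunk(K)+2$.
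\end{lemma}

\begin{proof}
We induct on the number of saddles of the pod $V_0$. Suppose that there are none. After a height-preserving isotopy, the two positions of $a$ form a tilted circle around $V$. This circle bounds a disk, just outside of $V_0$, which has one critical point and meets the knot only in $a$. Sweep across this disk by arcs having at most one interior critical point. This adds at most two points to each horizontal plane. We call this isotopy a \emph{slip}.

Now for the general case. By a height-preserving isotopy of $\RR^3$, make $V_0$ a very thin neighborhood of a tree $T$ with monotone edges. Let $e$ be the edge leaving $F$; say it goes up. Choose a monotone arc $J$ that runs over all of the heights of $T$ and contains the part of $e$ above the slab. Going down, $J$ leaves $e$ at the top of the slab and passes through the slab next to $e$, on the outside of $a$. Generically, $J$ misses the part of $K$ lying outside of $V_0$.

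Choose a generic height-preserving homotopy of $T$, fixing $e$, that carries the other edges into a thin neighborhood $N$ of $J$. Carry $V_0$ and its contents along. This moves the knot by a height-preserving isotopy, except at finitely many moments. At such a moment an edge $e'\neq e$ meets either a strand outside of $V_0$ or another edge of $T$. In the latter case name the edges so that the other one does not lie beyond $e'$, as seen from $F$. In both cases the effect is to pass one or more strands, one at a time, across the part of $V_0$ beyond that point of $e'$. This is a pod with fewer saddles. By induction each pass can be done with trunk at most $\trunk(K)+2$. Afterwards all heights are as before, so these costs do not accumulate.

Taking the slab thin, we may assume that none of these events happens inside of it. So the same homotopy applies to $K$ and to $K'$, and the two results still differ by one turn of $a$ around $e$. In the slab there are now two tubes side by side: the one about $e$, and $N$. Up to a height-preserving isotopy, a turn around the first is a reverse turn around $N$, in the lower half of the slab, followed by a turn around both, in the upper half. The part of $N$ below is a pod with no saddles. The two tubes together, continued upwards by $N$, also lie in a pod with no saddles. So two slips, one after the other, complete the proof.
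\end{proof}

\begin{theorem}
\label{Thm:Trunk}
Suppose that $K\subset\RR^3$ is an unknot in Morse position with trunk at most $k$. Then $K$ is isotopic to a round circle through knots of trunk at most $k+2$.
\end{theorem}

\begin{proof}
Let $U_0$ be a round ball containing $K_0=K$ in its interior, and apply Proposition~\ref{Prop:Descent}. Both $K_i$ and $K_{i+1}$ lie in the interior of $U_i$, and so in $\RR^3$. It suffices to join them.

Choose a core $Y\subset U_i$. Compressing the interval $(-1,1)$ onto $(-1,0)$ gives a height-preserving diffeomorphism from $X_i-Y^*$ to the interior of $U_i$. We choose it to fix $K_i$ and $K_{i+1}$. Perturb the given isotopy fiberwise, as in Lemma~\ref{Lem:Moves}, and take its image. By Proposition~\ref{Prop:Descent}(2) we obtain an isotopy in $\RR^3$ through knots of trunk at most $k$, except for a jump each time a strand crosses $Y^*$.

At such a time a short monotone arc $a$ lies very near to $\bdy U_i$, while the rest of the knot lies in a slightly smaller solid tree $V$. The jump changes $a$ by one turn around $V$. So it is a pass across a pod, and Lemma~\ref{Lem:Pass} realizes it with trunk at most $k+2$.
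\end{proof}

\begin{remark}
\label{Rem:Width}
Gabai's \emph{width} of a knot in Morse position is its total number of intersections with a family of horizontal planes, one between each pair of consecutive critical heights. If $K$ has width $w$, then every Morse knot in the isotopy above has width at most $4w+4$.

To see this, note that outside of the slips a maximum only moves down past other critical points, a minimum only moves up past them, and pairs only cancel. None of this increases the width. Now consider a slip, starting from a knot with $r$ planes, trunk $t$, and width at most $w$. Then $2r\leq w$ and $t\leq w$. The slip adds at most two points to each plane, and at most two new planes. So the width stays at most $w+2r+2(t+2)\leq4w+4$.
\end{remark}

\end{document}
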